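# When Removing Redundant Constraints Leaves a Model of Linear Size

Claude

*Autonomous unpublished manuscript*

Removing redundant constraints makes a model cheaper to solve, but some models remain large after every possible removal. We determine when a number of constraints linear in the number of variables always suffices. For propagation redundancy, and propagators of any arity, this happens exactly when every propagator acts as a channel. Otherwise polynomially more propagators can be indispensable. For logical redundancy, and relations of arity at most three over any finite set of values, it happens exactly when every relation is an equation over a finite abelian group. This settles the ternary case of the classification problem for linear non-redundancy. The lower bound converts a linear dependency among the tuples of a relation into a surface, the surface into a confluent automaton, and the automaton into a dense model with no redundant constraint.

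## 1. INTRODUCTION

Constraint models often state the same fact several times. A constraint is *logically redundant* if the other constraints imply it. It is *propagation redundant* if the other propagators already perform all of its pruning. Both kinds are common in redundant modeling, where two models of one problem are joined by channeling constraints [Cheng et al. 1999]. Choi, Lee and Stuckey [2004] give conditions under which a constraint of such a model is propagation redundant, and show experimentally that deleting these constraints can save much solving time.

Their conditions concern one constraint at a time. It is natural to ask how much the whole process can achieve. Fix the kinds of constraints in use, take a model on $n$ variables, and delete redundant constraints until none is left. When are we sure to end with $O(n)$ constraints?

For logical redundancy, the worst-case size of the result is the *non-redundancy* of the constraint language [Bessiere et al. 2020]. Up to logarithmic factors, it also determines how far instances can be sparsified [Brakensiek and Guruswami 2025]. Deciding which languages have linear or nearly linear non-redundancy is a main open problem in this area [Brakensiek et al. 2026]. The known linear upper bounds come from embedding the language in an algebraic structure. The difficulty is the converse, which requires constructing dense irredundant models from the mere absence of an embedding.

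In this paper, we prove two classification theorems.

- **Propagation redundancy (Theorem 4.2).** Removal always leaves $O(n)$ propagators if and only if every propagator is a *channel*. Otherwise $\Omega(n^{r/(r-1)})$ propagators can remain, where $r$ is the largest arity.
- **Logical redundancy (Theorem 5.8).** For relations of arity at most three, removal always leaves $O(n)$ constraints if and only if every relation is *abelian*.

The second theorem is our main result. Its lower bound is superlinear without an explicit rate, and it does not classify relations of larger arity.

Section 2 fixes notation and reduces propagation redundancy to logical redundancy. Section 3 defines abelian relations and channels and proves the upper bounds. Sections 4 and 5 prove the lower bounds. Section 6 discusses their consequences and limits, Section 7 reviews earlier work, and Section 8 concludes.

## 2. BACKGROUND

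All variables take values in a fixed finite set $V$. Constants in asymptotic notation may depend on $V$ and on the relations or propagators in use. We write $[r]$ for $\{1,\dots,r\}$.

### 2.1 Relations and Models

A *constraint* $P(x_1,\dots,x_r)$ applies a relation $P\subseteq V^r$ to distinct variables. A *language* $\Gamma$ is a finite set of relations, and a *model* over $\Gamma$ is a finite set of constraints using them.

A model is *irredundant* if, for each of its constraints, some valuation violates that constraint and satisfies all the others. We write $nrd(\Gamma,n)$ for the largest size of an irredundant model on $n$ variables. Every subset of an irredundant model is irredundant, so

$$\max_{P\in\Gamma} nrd(P,n)\;\le\; nrd(\Gamma,n)\;\le\;\sum_{P\in\Gamma} nrd(P,n).$$

It therefore suffices to study one relation at a time.

### 2.2 Propagators and Propagation Redundancy

A *domain* $D$ assigns a subset of $V$ to each variable. Domains, and tuples of sets, are compared and united componentwise. A *propagator* of arity $r$ is a monotone map $f$ on $(2^V)^r$ with $f(B)\subseteq B$ for all $B$. Applied to $r$ distinct variables, it acts on domains.

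For a set $F$ of applied propagators, $solv(F,D)$ is their greatest common fixpoint below $D$. Following Choi et al. [2004], $f$ is *propagation redundant* with respect to $F$ if $solv(F,D)\subseteq solv(\{f\},D)$ for every $D$.

For a finite set $\mathcal F$ of propagators, let $pnrd(\mathcal F,n)$ be the largest size of a set of applications on $n$ variables in which none is propagation redundant with respect to the rest. Let $fix(f)$ be the set of fixpoints of $f$. This is a relation over the value set $2^V$.

LEMMA 2.1. *The relation $fix(f)$ is closed under union, and $pnrd(\mathcal F,n)=nrd(\{fix(f)\mid f\in\mathcal F\},n)$.*

PROOF. If $B$ and $B'$ are fixpoints, then $B\cup B'=f(B)\cup f(B')\subseteq f(B\cup B')\subseteq B\cup B'$.

For the equality, we show that $f$ is propagation redundant with respect to $F$ exactly when it fixes every common fixpoint of $F$. If $f$ is redundant and $D$ is a common fixpoint, then $D=solv(F,D)\subseteq solv(\{f\},D)\subseteq D$. Conversely, if $f$ fixes $solv(F,D)$, then this domain lies below the greatest fixpoint of $f$ below $D$. □

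## 3. ABELIAN RELATIONS AND CHANNELS

We now describe the constraints for which removal always succeeds.

### 3.1 Abelian Relations

A relation $P\subseteq V^r$ is *abelian* if there are a finite abelian group $A$ and maps $\eta_1,\dots,\eta_r:V\to A$ such that

$$P=\{t\in V^r\mid \eta_1(t_1)+\dots+\eta_r(t_r)=0\}.$$

Let $\chi(t)\in\mathbb Z^{[r]\times V}$ have entry $1$ at $(i,t_i)$ for each $i$, and $0$ elsewhere. The next two lemmas are known (see Section 7), and we include their short proofs.

LEMMA 3.1. *$P$ is abelian if and only if no tuple $t^*\notin P$ has $\chi(t^*)$ in the integer span of $\{\chi(t)\mid t\in P\}$.*

PROOF. The maps $\eta_i$ define a homomorphism $\mathbb Z^{[r]\times V}\to A$. Its kernel contains $\chi(t)$ exactly for $t\in P$, which proves necessity.

For sufficiency, take the quotient of $\mathbb Z^{[r]\times V}$ by the span. This is a finitely generated abelian group in which each of the finitely many vectors $\chi(t^*)$, $t^*\notin P$, is nonzero. They remain nonzero in some finite quotient $A$. Let $\eta_i(d)$ be the image of the unit vector at $(i,d)$. □

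LEMMA 3.2. *If $P$ is abelian, then $nrd(P,n)=O(n)$.*

PROOF. Encode each value $d$ as $(\eta_1(d),\dots,\eta_r(d))$. A valuation becomes an element of $A^{rn}$, and each constraint says that this element lies in a certain subgroup. In an irredundant model, successive intersections of these subgroups decrease strictly. Hence there are at most $rn\log_2|A|$ constraints. □

EXAMPLE 3.3. The constraint $x\oplus y\oplus z=0$ is abelian. The relation

$$P_5=\{(1,1,1),\,(2,2,2),\,(0,1,2),\,(1,2,0),\,(2,0,1)\}$$

is not, since $\chi(0,0,0)=\chi(0,1,2)+\chi(1,2,0)+\chi(2,0,1)-\chi(1,1,1)-\chi(2,2,2)$. □

### 3.2 Channels

A propagator $f$ is a *channel* if $fix(f)$ is defined by a conjunction of conditions on single components $B_i$ and of equivalences

$$B_i\subseteq S\;\Leftrightarrow\;B_j\subseteq S' \qquad (S,S'\subseteq V).$$

Each such condition is an equation over $\mathbb Z_2$ between indicator functions. So $fix(f)$ is abelian whenever $f$ is a channel.

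EXAMPLE 3.4. A domain entails $x=d$ when $D(x)\subseteq\{d\}$, and entails $x\ne d$ when $D(x)\subseteq V\setminus\{d\}$. Thus a propagator that makes two atomic constraints equivalent is a channel. The permutation and Boolean channels of Choi et al. [2004] are built from such propagators. The domain propagator for $y=x+k$ is also a channel.

The domain propagator for $x\oplus y\oplus z=0$ is not a channel. The tuple $(\{0\},\{0\},\{0,1\})$ is not a fixpoint, although any two of its components extend to one. □

## 4. PROPAGATION REDUNDANT CONSTRAINTS

The lower bound for propagators uses a standard construction on a grid.

LEMMA 4.1. *Let $P$ have arity $r$, let $c\ge2$, and let $\delta:[r]\to[c]$. Suppose there are tuples $\lambda(T)$, $T\subseteq[c]$, such that $\lambda(T)\in P$ exactly when $T\neq\emptyset$, and $\lambda(T)_k=\lambda(T\cup\{\delta(k)\})_k$ for all $T$ and $k$. Then $nrd(P,n)=\Omega(n^{c/(c-1)})$.*

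PROOF. Create one constraint for each point $p\in[q]^c$. Its $k$th variable is the pair consisting of $k$ and the line through $p$ in direction $\delta(k)$. This gives $q^c$ constraints on $rq^{c-1}$ variables.

Fix a point $p^*$. Give the constraint at $p$ the tuple $\lambda(T)$, where $T$ is the set of directions in which $p$ differs from $p^*$. By hypothesis, each variable receives a single value. Only the constraint at $p^*$ is violated. □

THEOREM 4.2. *Let $\mathcal F$ be a finite set of propagators of arity at most $r$. If all of them are channels, then $pnrd(\mathcal F,n)=O(n)$. Otherwise $pnrd(\mathcal F,n)=\Omega(n^{r/(r-1)})$.*

PROOF. The upper bound follows from Lemmas 2.1 and 3.2.

Let $f$ not be a channel. We may take $r$ to be its arity, and then $r\geq 2$. Put $R=fix(f)$. Let $\bar R$ consist of the tuples satisfying all single-component conditions and all equivalences that hold throughout $R$. Both $R$ and $\bar R$ are closed under union, and $R\subsetneq\bar R$.

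Choose a maximal tuple $t\in\bar R\setminus R$. Then every tuple of $\bar R$ strictly above $t$ lies in $R$. For each $i$, let $u^i$ be the greatest tuple of $R$ whose $i$th component is contained in $t_i$. Since $t_i$ occurs as an $i$th component in $R$, we have $u^i_i=t_i$. There are two cases.

*No $u^i$ is contained in $t$.* Give each coordinate its own direction, and put $\lambda(T)=t\cup\bigcup_{i\in T}u^i$. Lemma 4.1 applies with $c=r$.

*Some $u=u^i$ is contained in $t$.* Let $K=\{k\mid u_k\ne t_k\}$. This set is nonempty and does not contain $i$. For $k\in K$, the equivalence $B_i\subseteq u_i\Leftrightarrow B_k\subseteq u_k$ fails at $t$, so it fails at some $b^k\in R$. Its forward implication holds on $R$ by the choice of $u$. Hence $b^k_k\subseteq u_k$ and $b^k_i\not\subseteq t_i$.

Give each $k\in K$ its own direction, and give all other coordinates one further direction $0$. Define

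$$\lambda(T)=\bigcup_{k\in T\cap K}b^k\;\cup\;\begin{cases}u&\text{if }0\in T,\\ t&\text{otherwise.}\end{cases}$$

No component depends on whether its own direction is in $T$. If $0\in T$, then $\lambda(T)$ is a union of tuples of $R$. If $T$ is nonempty and $0\notin T$, then $\lambda(T)$ lies in $\bar R$ strictly above $t$. So Lemma 4.1 applies with $2\le c\le r$. □

## 5. LOGICALLY REDUNDANT CONSTRAINTS

For an arbitrary relation we cannot take unions of tuples, and we need a different construction. We first show how to label a finite group with the states of an automaton. We then obtain dense irredundant models from certain automata, which we call *plans*. Finally, we construct a plan for every ternary relation that is not abelian.

### 5.1 Useful Lemmas

An *automaton* is a finite set of states with an action of the letters of a finite alphabet $C$. We write $qw$ for the state reached from $q$ by the word $w$. A transition with $qc=q$ is a *loop*, and we then say that $c$ *fixes* $q$. An automaton is *confluent* if:

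1. $qcc=qc$ for every state $q$ and letter $c$;
2. it has no cycles other than loops;
3. for every state $q$ and letters $c,d$, exactly one state fixed by both letters is reachable from $q$ using $c$ and $d$.

Subwords need not be contiguous. Let $U_\ell$ be the set of nonempty words of length at most $\ell$ with no two equal adjacent letters. Let $S_\ell(w)$ be the set of subwords of $w$ that lie in $U_\ell$.

LEMMA 5.1. *For each confluent automaton there is an $\ell$ such that $S_\ell(w)=S_\ell(w')$ implies $qw=qw'$ for all $q$.*

PROOF. By conditions 2 and 3 and Newman's lemma, for each $B\subseteq C$ exactly one state fixed by all of $B$ is reachable from $q$ using $B$. If the word $x$ has letter set $B$ and $m$ is at least the number of states, then $qx^m$ is this state. Hence $x^m$ and $x^{m+1}$ act alike, as do $(xy)^m$ and $(yx)^m$.

Simon's theorem [1975] states that, for a finite action with these two properties, there is an $\ell$ such that words with the same subwords of length at most $\ell$ act alike. Replace every letter of $w$ and $w'$ by $\ell$ copies of itself. This does not change their actions. The subwords of length at most $\ell$ of the new words are determined by $S_\ell(w)$ and $S_\ell(w')$. □

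Let $G$ be a group generated by a set $E$, and write $G[E']$ for the subgroup generated by $E'\subseteq E$. The group is *$N$-acyclic* if the following holds. Whenever $a_1\cdots a_k=1$ with $2\le k\le N$ and $a_i\in G[E_i]$ for subsets $E_i\subseteq E$, some $i$ satisfies

$$a_i\in G[E_{i-1}\cap E_i]\;G[E_i\cap E_{i+1}],$$

with indices read cyclically. We use the following theorem of Otto [2012]: *for every finite set $E$ and every $N$, there is a finite $N$-acyclic group generated by $E$, in which the elements of $E$ are distinct involutions.*

LEMMA 5.2. *Fix a confluent automaton over $C$ and a state $q_0$. There is an $N$ with the following property. For every $N$-acyclic group $G$ and every partition $(E_c)_{c\in C}$ of its generators, we can choose words $w_g$, $g\in G$, such that:*

(a) *$w_g$ is empty exactly when $g=1$;*

(b) *$q_0w_gc=q_0w_{g'}c$ whenever $g'\in gG[E_c]$.*

PROOF. Take $\ell$ from Lemma 5.1 and put $N=\ell|U_\ell|+2$. For $J\subseteq C$ write $G_J=G[\bigcup_{c\in J}E_c]$. A word $c_1\cdots c_k$ *represents* $g$ if $g\in G[E_{c_1}]\cdots G[E_{c_k}]$.

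For a sequence $\mathbf J=(J_1,\dots,J_k)$ of subsets of $C$, let $W(\mathbf J)$ be the language $J_1^*\cdots J_k^*$. Its words represent exactly the elements of $G(\mathbf J)=G_{J_1}\cdots G_{J_k}$.

*Claim.* Suppose $g\in G(\mathbf J)\cap G(\mathbf J')$, where the sequences have lengths $k$ and $k'$ with $k+k'\le N$. Then there is a sequence $\mathbf I$ of length at most $k+k'$ with $g\in G(\mathbf I)$ and $W(\mathbf I)\subseteq W(\mathbf J)\cap W(\mathbf J')$.

We use induction on $k+k'$. If either length is zero, take the empty sequence. Otherwise write $g=a_1\cdots a_k=b_1\cdots b_{k'}$, and apply acyclicity to $a_1\cdots a_kb_{k'}^{-1}\cdots b_1^{-1}=1$. By symmetry, we may assume that

$$a_i=a'a'',\qquad a'\in G_{J_{i-1}\cap J_i},\quad a''\in G_{J_i\cap J_{i+1}},$$

where $J_0=J'_1$ and $J_{k+1}=J'_{k'}$.

- If $1<i<k$, absorb $a'$ and $a''$ into their neighbors, delete $J_i$, and apply induction.
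- If $i=1<k$, then $(a')^{-1}g\in G(J_2,\dots,J_k)\cap G(\mathbf J')$. Apply induction and prefix the result with $J_1\cap J'_1$. The case $i=k>1$ is symmetric.
- If $k=1$, take $\mathbf I=(J_1\cap J'_1,\;J_1\cap J'_{k'})$.

This proves the claim.

For $u=u_1\cdots u_k\in U_\ell$, the words not containing $u$ as a subword form the language $W(C\setminus\{u_1\},\dots,C\setminus\{u_k\})$. Apply the claim successively to all $u\in U_\ell$ that are avoided by some representative of $g$. We obtain a single representative $w_g$ that avoids all of them. Thus $S_\ell(w_g)\subseteq S_\ell(w)$ for every representative $w$ of $g$. This gives (a).

If $g'\in gG[E_c]$, then $w_gc$ represents $g'$, so $S_\ell(w_{g'})\subseteq S_\ell(w_gc)$. Words in $U_\ell$ do not end in $cc$, and it follows that $S_\ell(w_{g'}c)\subseteq S_\ell(w_gc)$. Symmetry gives equality, and Lemma 5.1 gives (b). □

### 5.2 Irredundant Models from Plans

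A plan describes a valuation locally. Each state carries the tuple given to a constraint. The letter $i$ steps to another constraint with the same $i$th variable.

Formally, a *plan* is an automaton over $\{1,2,3\}$ in which each state $u$ has a label $t(u)\in V^3$, with $t(ui)_i=t(u)_i$. For $i=1,2$, the state $ui$ is fixed by $i$. Each state is either *plain* or belongs to a *square*, which is a pair $\{p,\tilde p\}$ of distinct states exchanged by the letter $3$. If $u$ is plain, then $u3$ is plain and fixed by $3$.

For $i\in\{1,2\}$ put $\bar\imath=3-i$. Let $\lim_i(u)$ be the set of states visited infinitely often when the letters $i,3,\bar\imath,3$ are applied periodically from $u$. A plan must satisfy three conditions.

- **(P1)** There is a rank function, constant on each square, that increases strictly along all transitions other than loops and the exchanges by $3$.
- **(P2)** For each state $u$ and distinct letters $i,j$, exactly one state fixed by both letters is reachable from $u$ using $i$ and $j$. We call it the *$ij$-sink* of $u$.
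- **(P3)** For each state $u$ and $i\in\{1,2\}$, we have $\lim_i(u)=\lim_{\bar\imath}(u3)$.

By (P1), each limit is either a square or a single state fixed by all letters.

LEMMA 5.3. *Let $P\subseteq V^3$. Suppose a plan has a state $o$ with $t(o)\notin P$, no transition ends at $o$, and all other labels lie in $P$. Then $nrd(P,n)/n\to\infty$.*

PROOF. Form an automaton whose states are the pairs $(u,w)$ with $w=u3$ or $u=w3$. The two labels of such a pair agree in their third coordinate. The four letters act by

$$\begin{aligned}(u,w)h&=(u1,\,u13), &\qquad (u,w)h'&=(w13,\,w1),\\ (u,w)v&=(u2,\,u23), & (u,w)v'&=(w23,\,w2).\end{aligned}$$

They preserve $t(u)_1$, $t(w)_1$, $t(u)_2$ and $t(w)_2$, for $h$, $h'$, $v$ and $v'$ respectively.

We check that this automaton is confluent. The letters are idempotent. The smaller of the two ranks increases strictly whenever the state changes, so there are no cycles. By symmetry, only three pairs of letters need checking.

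- Using $h$ and $v$, the only reachable fixed state is $(s,s3)$, where $s$ is the $12$-sink of $u$.
- If $h$ and $h'$ fix $(p,p')$, then $\{p,p'\}$ is closed under the letters $1$ and $3$, and $3$ maps each of the two states to the other. By (P2), $p=p'$. So the only reachable fixed state is $(s,s)$, where $s$ is the common $13$-sink of $u$ and $w$.
- Using $h$ and $v'$, it suffices to consider alternating words. Those starting with $h$ end at a pair of states forming $\lim_1(u)$. Those starting with $v'$ end at a pair forming $\lim_2(w)$. These sets agree by (P3). The order of the pair is also determined: its first member is fixed by $1$, and (P2) forbids both halves of a square to be fixed by $1$.

Put $q_0=(o,o3)$. Every letter moves $q_0$, and no other reachable pair contains $o$. Take $N$ from Lemma 5.2.

For $s\ge2$, take a finite $N$-acyclic group $G$ whose generators are divided into $2s$ blocks of size $2s$. Call the subgroups generated by these blocks $H_1,\dots,H_s$ and $K_1,\dots,K_s$. Consider the model

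$$P(x_{j,\,gH_j},\;y_{j,\,gK_j},\;z_g),\qquad g\in G,\quad j\in[s].$$

It has $s|G|$ constraints. Each of the $2s$ subgroups has at least $2s$ elements, so it has at most $2|G|$ variables.

We show that the model is irredundant. Left translation preserves it, so it suffices to treat the constraint $(1,j_0)$. Assign the generators of $H_{j_0}$ to the letter $h$, and those of $K_{j_0}$ to $v$. Assign the generators of all other $H_j$ to $h'$, and those of all other $K_j$ to $v'$.

Apply Lemma 5.2 and write $q_0w_g=(u,w)$. Give the constraint $(g,j_0)$ the tuple $t(u)$, and give every other constraint $(g,j)$ the tuple $t(w)$. These tuples agree on $z_g$. They agree on each coset variable by Lemma 5.2(b), because the corresponding letter preserves the value of that variable. By Lemma 5.2(a), exactly the constraint $(1,j_0)$ is violated.

Disjoint copies of this model give $nrd(P,n)\ge sn/4$ for all large $n$. Since $s$ is arbitrary, the lemma follows. □

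### 5.3 Constructing Plans

We associate a two-dimensional complex $\Delta$ with a relation $P\subseteq V^3$.

- Its *edges of color $i$* are the pairs $(i,d)$ such that $d$ occurs in coordinate $i$ of $P$.
- For distinct colors $i,j$, call an edge of color $i$ and an edge of color $j$ adjacent if they occur in a common tuple. The connected components of this bipartite graph are the *vertices of type $ij$*. An edge joins the two components that contain it.
- Each $t\in P$ is a *triangle*, with sides $(1,t_1)$, $(2,t_2)$ and $(3,t_3)$.

A *gallery* is a sequence of triangles with a specified common edge for each consecutive pair. A triangle may be repeated. By construction, any two triangles at a vertex are connected by a gallery around that vertex. Hence every element of the fundamental group, based in a triangle, is represented by a closed gallery.

We work in one connected component of $\Delta$. Closed edge paths are nonempty and are read cyclically. A *completion* of a closed path $\gamma$ is a plan with labels in $P$, together with a state $\infty$ and an *entry state* for each occurrence of an edge in $\gamma$, such that:

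- **(C1)** Every plain state $u$ has $\lim_1(u)=\lim_2(u)=\{\infty\}$.
- **(C2)** The entry $u$ for an edge $(i,d)$ is fixed by $i$ and has $t(u)_i=d$. If $i\ne3$, then $\lim_i(u)=\{\infty\}$.
- **(C3)** If consecutive edges of $\gamma$ meet at a vertex of type $ij$, their entries have the same $ij$-sink.

We build completions by adding states of lower rank to existing ones. Call a transition by $i$ *safe* if its target is fixed by $i$ and, when $i\neq3$, has $\lim_i=\{\infty\}$. A transition into an entry of color $i$ is safe.

Suppose a new plain state is moved by some letter, and all its non-loop transitions are safe. Then it satisfies (C1), since each periodic walk leaves it by a safe transition. It therefore also satisfies (P3).

LEMMA 5.4. *Let $\gamma'$ arise from $\gamma$ by replacing an edge with the other two sides of a triangle, or by deleting two consecutive edges $ee^{-1}$. If $\gamma'$ has a completion, then so does $\gamma$.*

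PROOF. Suppose first that an edge of color $i$ is replaced by the sides of colors $j$ and $k$ of a triangle $t$. Add a plain state $u$ labeled $t$. Let $i$ fix $u$, and let $j$ and $k$ lead to the entries of the two new sides.

These entries have the same $jk$-sink by (C3), so $u$ satisfies (P2). Its $ij$-sink and $ik$-sink are those of the respective entries. Thus $u$ is an entry for the replaced edge.

Now suppose that $ee^{-1}$ is deleted at a vertex of type $ij$, and let $f$ be the edge preceding it. There is a sequence $e=f_0,f_1,\dots,f_m=f$ of edges at this vertex, with $m\ge1$ and alternating colors, such that $f_{k-1}$ and $f_k$ lie in a triangle $t^k$.

Add plain states $s_1,\dots,s_m$ labeled $t^1,\dots,t^m$, and let $s_{m+1}$ be the entry of $f$. Let the color of $f_k$ send $s_k$ to $s_{k+1}$, and make all other new transitions loops. Adding the states in reverse order shows that these transitions are safe. Each new state has only one non-loop transition, so (P2) holds.

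The state $s_1$ is fixed by the color of $e$ and has the same $ij$-sink as $s_{m+1}$. Use it as the entry for both $e$ and $e^{-1}$. □

COROLLARY 5.5. *Having a completion is invariant under free homotopy. Every null-homotopic closed path has a completion.*

PROOF. We show that the two moves of Lemma 5.4 can simulate their inverses.

Suppose that $f$ and $e$ are different sides of a triangle and leave the same vertex. Two replacement moves turn $f$ into $ee^{-1}f$. Repeating this around the vertex, and deleting the intermediate pairs, inserts $ee^{-1}$ before $f$ for any edge $e$ at that vertex. Two sides of a triangle are turned into the third by one replacement and one deletion.

The moves therefore generate free homotopy of closed paths. The empty path can be avoided by first inserting a pair $ee^{-1}$.

Finally, $ee^{-1}$ has a completion consisting of the single state $\infty$, labeled by any triangle containing $e$. □

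So far we have not used squares. They allow us to pass from homotopy to homology.

LEMMA 5.6. *Let $\gamma=e\beta$ be a closed path whose first edge has color $1$ or $2$. Let $\kappa$ be a commutator in the fundamental group based at the start of $e$. There is a closed path $\gamma'$ of class $\kappa[\gamma]$ such that, if $\gamma'$ has a completion, then so does $\gamma$.*

PROOF. Picture a square $\{p,\tilde p\}$ as two triangles glued along their edges of color $3$. Its sides, in cyclic order, are

$$(p,1),\quad(p,2),\quad(\tilde p,2),\quad(\tilde p,1).$$

Thus $(p,i)$ is opposite to $(\tilde p,\bar\imath)$. Condition (P3) says that the walks starting at opposite sides have the same limit. This is automatic if one of the two sides is a loop.

*The surface.* A closed gallery whose colors repeat the pattern $3,1,3,2$ gives a *ring* of squares, each glued to its neighbors along two opposite sides. A ring is an annulus, with one boundary circle of color $1$ and one of color $2$. Repeating triangles puts any closed gallery into this form without changing its class.

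Choose a triangle $t$ containing $e$. Take two rings $X_0,\dots,X_a$ and $Y_0,\dots,Y_b$ with $a,b\ge2$, in which both halves of $X_0$, $X_1$ and $Y_0$ are labeled $t$. Their classes $\xi,\eta\in\pi_1(\Delta,t)$ can be chosen arbitrarily. Identify $Y_0$ with $X_1$ so that the rings use different pairs of opposite sides of this square.

The resulting surface $T$ is a torus with one hole, and the labels map it to $\Delta$. It consists of the disc $X_0\cup X_1$, which maps into $t$, and two untwisted bands whose ends alternate around that disc. One boundary side of $X_0$ maps to $e$. Starting along this side, write the image of the boundary of $T$ as $e\beta_T$.

The boundary traverses the two bands alternately, each once in either direction. Its class is therefore a commutator of $\xi^{\pm1}$ and $\eta^{\pm1}$, in an order and with signs determined by the gluing. Choose $\xi$ and $\eta$ so that this class is $\kappa^{-1}$. Then $\gamma'=\beta_T^{-1}\beta$ has class $\kappa[\gamma]$.

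*The transitions.* Add the squares of $T$ to a completion of $\gamma'$. Direct their glued sides as follows:

$$X_0\to X_1\to\dots\to X_a,\qquad X_0\to X_a,$$
$$Y_0\to Y_1\to\dots\to Y_b,\qquad Y_0\to Y_b.$$

When a side of color $i$ is directed from a triangle $p$ to a triangle $p'$, put $pi=p'$ and $p'i=p'$. Make the chosen side over $e$ a loop, and use its triangle as the entry for $e$. Send every other boundary side to its entry in the completion of $\gamma'$. The new squares can be ranked below all old states, so (P1) holds.

*Condition (P2).* Around each vertex of $T$, of type $ij$ say, the triangles form a fan between two consecutive boundary sides. No square has loops on two adjacent sides. Hence the letters $i,j$ can lead every state of the fan out through one of those two boundary sides.

If neither side is the chosen side over $e$, their entries have the same $ij$-sink by (C3). If one of them is that side, then the other is the only exit. In both cases (P2) holds. The second case also shows that the new entry for $e$ satisfies (C3) with its neighbors in $\gamma$.

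*Condition (P3).* We need only check opposite sides of which neither is a loop. The two ring directions from $X_0$ both have limit $X_a$. The two directions from $Y_0$ along the second ring both have limit $Y_b$. Every remaining pair consists of two boundary sides leading to entries, and both have limit $\{\infty\}$.

Finally, the side of $X_0$ opposite to $e$ leads to an entry. So the new entry for $e$ satisfies (C2). No plain state has been added, and (C1) is preserved. □

COROLLARY 5.7. *Every closed path that is null-homologous over $\mathbb Z$ has a completion.*

PROOF. The first homology group is the abelianization of the fundamental group. So the class of the path is a product of $g$ commutators for some $g$. We use induction on $g$, the case $g=0$ being Corollary 5.5.

By that corollary, we may assume that the path starts with an edge of color $1$ or $2$. Changing the base point preserves the number of commutators. Lemma 5.6 cancels the first commutator, and induction applies. □

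THEOREM 5.8. *Let $\Gamma$ be a finite language of relations of arity at most three. If every relation of $\Gamma$ is abelian, then $nrd(\Gamma,n)=O(n)$. Otherwise $nrd(\Gamma,n)/n\to\infty$.*

PROOF. The upper bound is Lemma 3.2. Let $P$ be a ternary relation that is not abelian. By Lemma 3.1, there are a tuple $t^*\notin P$ and integers $\lambda_t$ with

$$\chi(t^*)=\sum_{t\in P}\lambda_t\chi(t).$$

Each pair $(i,t^*_i)$ is then an edge of $\Delta$. For a vertex $Z$ of type $ij$, every $t\in P$ satisfies

$$[(i,t_i)\in Z]=[(j,t_j)\in Z],$$

where brackets denote indicator values. This equation is linear in $\chi(t)$, so $t^*$ satisfies it too. The three edges of $t^*$ therefore form a closed path $\gamma$.

Orient edges of color $1$ from type $13$ to type $12$, edges of color $2$ from $12$ to $23$, and edges of color $3$ from $23$ to $13$. The boundary chain of a triangle $t$ is then $\chi(t)$, and the chain of $\gamma$ is $\chi(t^*)$. Thus $\gamma$ is null-homologous, and Corollary 5.7 gives it a completion.

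Add a plain state $o$ labeled $t^*$, and let $oi$ be the entry for $(i,t^*_i)$. These transitions are safe, and (C3) gives (P2) at $o$. The result is a plan to which Lemma 5.3 applies.

Unary relations are always abelian. For a binary relation, append a constant third coordinate and apply the construction above. The witnessing valuations are constant on that coordinate, so it can be dropped again. □

## 6. DISCUSSIONS

Theorem 5.8 makes linear non-redundancy easy to recognize for ternary relations. By Lemma 3.1, one only has to test membership in an integer lattice. In the abelian case, linear algebra also finds a small equivalent model in polynomial time: keep a constraint only if it shrinks the subgroup in the proof of Lemma 3.2.

EXAMPLE 6.1. The five-tuple relation $P_5$ of Example 3.3 has superlinear non-redundancy. □

EXAMPLE 6.2. Consider the constraint $xyz=1$ over a finite group. If $ab\ne ba$, then $(b,a,(ab)^{-1})$ violates it. Its vector $\chi$ nevertheless equals

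$$\chi(b,1,b^{-1})+\chi(1,a,a^{-1})+\chi(a,b,(ab)^{-1})-\chi(a,1,a^{-1})-\chi(1,b,b^{-1}).$$

So this constraint has linear non-redundancy exactly when the group is commutative. □

The two notions of redundancy can behave very differently on the same constraints. Every model of ternary parity constraints has a logically equivalent subset of linear size. By Example 3.4 and Theorem 4.2, preserving its domain propagation can require $\Omega(n^{3/2})$ of the constraints.

Our results have three limitations. First, the value set is fixed, and the constants grow with it. Second, Lemma 5.3 relies on very large acyclic groups. It excludes $O(n)$, but does not exclude a bound such as $O(n\log n)$. Third, Theorem 5.8 gives only a sufficient condition for superlinearity in larger arities: it applies whenever the coordinates can be grouped into three blocks that form a non-abelian ternary relation. Its statement cannot extend unchanged to all arities, since some non-abelian relations have linear non-redundancy [Brakensiek et al. 2025].

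## 7. RELATED WORK

Choi et al. [2004] study propagation redundancy through propagation rules and channel functions. They give sufficient conditions for deleting a given constraint. Theorem 4.2 concerns the number of constraints that survive all deletions, and shows that a slight generalization of their channels is exactly the class with a linear bound.

Bessiere et al. [2020] introduce non-redundancy in connection with constraint acquisition and classify binary languages. Linear upper bounds from algebraic embeddings are due to Lagerkvist and Wahlström [2020], Chen et al. [2020] and Bessiere et al. [2020]. Lemmas 3.1 and 3.2 are versions of their arguments. The most general of these conditions is an embedding into a language over a finite set with a Mal'tsev polymorphism. Theorem 5.8 shows that in arity at most three such an embedding is also necessary, and that an abelian one always suffices.

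Khanna et al. [2025] classify the sparsifiability of ternary Boolean relations. Carbonnel [2022] and Brakensiek et al. [2025] obtain lower bounds by reductions from disjunctions and from graphs of large girth. Lemma 4.1 is an instance of that method. The closest work is by Brakensiek et al. [2026], who prove superlinear bounds for particular predicates by projecting known hypergraphs. Those methods give polynomial lower bounds when they apply. Ours is quantitatively weaker, but applies to every non-abelian ternary relation over every finite value set. We know of no earlier superlinear bound for $P_5$, a test case that goes back to Bessiere et al. [2020].

Two outside theorems enter our proof: Otto's construction of acyclic groups [2012] and Simon's theorem on piecewise testable languages [1975]. The connection between confluent automata and Simon's theorem is due to Klíma and Polák [2013]. The claim in Lemma 5.2 is in the spirit of the analysis of coset paths by Canavoi and Otto [2017].

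## 8. CONCLUSION

We have determined when removing redundant constraints must leave a model of linear size in two settings. For propagation redundancy, the propagators must be channels, whatever their arity. For logical redundancy in arity at most three, the relations must be equations over a finite abelian group.

The main remaining question is whether linear non-redundancy implies a Mal'tsev embedding in every arity. Lemma 5.2 has no restriction on the alphabet, so the missing part is a higher-dimensional replacement for the surfaces of Section 5.3. A second question is whether every non-abelian ternary relation has non-redundancy at least $n^{1+\varepsilon}$ for some $\varepsilon>0$, as happens for propagators that are not channels.

## REFERENCES

BESSIERE, C., CARBONNEL, C., AND KATSIRELOS, G. 2020. Chain length and CSPs learnable with few queries. In *Proceedings of AAAI*.

BRAKENSIEK, J. AND GURUSWAMI, V. 2025. Redundancy is all you need. In *Proceedings of STOC*.

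BRAKENSIEK, J., GURUSWAMI, V., JANSEN, B. M. P., LAGERKVIST, V., AND WAHLSTRÖM, M. 2025. The richness of CSP non-redundancy. arXiv preprint.

BRAKENSIEK, J., GURUSWAMI, V., JANSEN, B. M. P., LAGERKVIST, V., AND WAHLSTRÖM, M. 2026. Super-linear lower bounds for CSP non-redundancy via shrinking instances. arXiv:2605.19055.

CANAVOI, F. AND OTTO, M. 2017. Common knowledge and multi-scale locality analysis in Cayley structures. In *Proceedings of LICS*.

CARBONNEL, C. 2022. On redundancy in constraint satisfaction problems. In *Proceedings of CP*.

CHEN, H., JANSEN, B. M. P., AND PIETERSE, A. 2020. Best-case and worst-case sparsifiability of Boolean CSPs. *Algorithmica 82*, 8, 2200–2242.

CHENG, B. M. W., CHOI, K. M. F., LEE, J. H. M., AND WU, J. C. K. 1999. Increasing constraint propagation by redundant modeling: an experience report. *Constraints 4*, 2.

CHOI, C. W., LEE, J. H. M., AND STUCKEY, P. J. 2004. Removing propagation redundant constraints in redundant modeling. arXiv preprint.

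KHANNA, S., PUTTERMAN, A., AND SUDAN, M. 2025. Efficient algorithms and new characterizations for CSP sparsification. In *Proceedings of STOC*.

KLÍMA, O. AND POLÁK, L. 2013. Alternative automata characterization of piecewise testable languages. In *Proceedings of DLT*.

LAGERKVIST, V. AND WAHLSTRÖM, M. 2020. Sparsification of SAT and CSP problems via tractable extensions. *ACM Transactions on Computation Theory 12*, 2.

OTTO, M. 2012. Highly acyclic groups, hypergraph covers, and the guarded fragment. *Journal of the ACM 59*, 1.

SIMON, I. 1975. Piecewise testable events. In *Automata Theory and Formal Languages*. LNCS, vol. 33. Springer.
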